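\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The topological lower bound for the Skyrme energy\\ is not sharp in flat space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

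In search of a field theory of atomic nuclei, Skyrme \cite{skyrme} proposed to describe a nucleus by a map from space to the unit sphere $S^3$. The mass of the nucleus is an energy of this map and the baryon number is its degree. Faddeev compared the two quantities and obtained the following bound. Throughout, $X$ denotes either $\R^3$ or a flat torus $\R^3/\Lambda$. The torus models infinite periodic nuclear matter.

\begin{theorem}[\cite{faddeev}]\label{th:faddeev}
For $u\in W^{1,2}_{\rm loc}(X;S^3)$ let
\begin{equation}\label{eq:energy}
E(u)=\int_X |du|^2+\sum_{j<k}|\partial_ju\wedge\partial_ku|^2\,dx .
\end{equation}
If $E(u)<\infty$, then
\begin{equation}\label{eq:faddeev}
E(u)\ge 12\pi^2|B(u)|,\qquad\text{where}\quad B(u)=\frac1{2\pi^2}\int_X\det du\,dx .
\end{equation}
\end{theorem}

For Lipschitz maps on a torus, and for Lipschitz maps on $\R^3$ which are constant outside a compact set, $B(u)$ is the mapping degree. For maps of finite energy see \cite{esteban_mueller}.

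Manton \cite{manton} interpreted \eqref{eq:energy} as an elastic energy and observed that a nonconstant map with equality in \eqref{eq:faddeev} must be a local isometry. Since $X$ is flat and $S^3$ is not, there is no such map. This does not decide whether the constant $12\pi^2$ is optimal, because the ratio $E(u)/(12\pi^2|B(u)|)$ might approach $1$ along a sequence of maps of large degree. In numerical experiments the ratio does decrease with the degree. It is about $1.23$ for $B=1$ and $1.07$ for $B=17$. The lowest known value is about $1.036$ \cite{battye_sutcliffe}, and belongs to the periodic Skyrme crystal found by Kugler and Shtrikman \cite{kugler_shtrikman} and by Castillejo et al.\ \cite{castillejo}.

Stronger bounds are known when further terms are added to the energy or when the volume of the domain is prescribed, see Harland \cite{harland} and Adam and Wereszczy\'nski \cite{adam_wereszczynski}. For the energy \eqref{eq:energy} on $\R^3$ they give back \eqref{eq:faddeev}. To our knowledge it has remained open whether Faddeev's constant can be increased. Our first result says that it can.

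\begin{theorem}\label{th:main}
For every $X$ and every $u\in W^{1,2}_{\rm loc}(X;S^3)$ with $E(u)<\infty$,
\begin{equation}\label{eq:main}
E(u)\ge (1+10^{-5})\,12\pi^2|B(u)| .
\end{equation}
\end{theorem}

The number $10^{-5}$ is far below the value $0.036$ suggested by the crystal, and we do not determine the optimal constant. With an unspecified positive number in place of $10^{-5}$, the result extends to the Skyrme model with values in $SU(n)$ or in any other compact Lie group, see Theorem~\ref{th:groups}.

The gap is caused by curvature. To make this precise we consider a general target and include the potential and the sextic term which are commonly added to the model. Let $(N,h)$ be a closed, connected, oriented Riemannian $3$-manifold, let $V:N\to[0,\infty)$ be smooth, and let
\begin{equation}\label{eq:coefficients}
\alpha_2>0,\qquad \alpha_4,\alpha_6\ge0,\qquad \alpha_4+\alpha_6>0 .
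\end{equation}
With $\cof$ denoting the cofactor matrix, put
\begin{equation}\label{eq:general_energy}
\cE(u)=\int_X e(u,du)\,dx,\qquad e(y,F)=\alpha_2|F|^2+\alpha_4|\cof F|^2+\alpha_6(\det F)^2+V(y).
\end{equation}
For $y\in N$ the function
\begin{equation}\label{eq:p}
p_y(t)=3\alpha_2t^{-1}+3\alpha_4t+\alpha_6t^3+V(y)t^{-3},\qquad t>0,
\end{equation}
has a unique minimum point $\lambda(y)$, which depends smoothly on $y$ because $p_y''>0$. By the inequality of arithmetic and geometric means, $\beta(y)=p_y(\lambda(y))$ is the largest number such that $e(y,F)\ge\beta(y)|\det F|$ for all $F$. Hence
\begin{equation}\label{eq:pointwise_bound}
\cE(u)\ge\Big|\int_X\beta(u)\det du\,dx\Big| .
\end{equation}
For the Lipschitz maps mentioned above, the right hand side equals $|\deg u|\int_N\beta\,d\Vol_h$. Thus \eqref{eq:pointwise_bound} is the best bound which results from comparing the energy density pointwise with the pullback of a $3$-form. It implies \eqref{eq:faddeev} and Harland's bound \cite{harland} for massive pions.

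\begin{theorem}\label{th:dichotomy}
Assume \eqref{eq:coefficients} and let $\tilde h=\lambda^{-2}h$.
\begin{enumerate}[(i)]
\item If $\tilde h$ is flat, then equality holds in \eqref{eq:pointwise_bound} for some torus $X$ and some smooth map of positive degree.
\item If $\tilde h$ is not flat, then there is $c>0$ such that for every $X$ and every $u\in W^{1,2}_{\rm loc}(X;N)$ with $\cE(u)<\infty$,
\[
\cE(u)\ge(1+c)\,\Big|\int_X\beta(u)\det du\,dx\Big| .
\]
\end{enumerate}
\end{theorem}

The sphere $S^3$ carries no flat metric. So for this target the bound \eqref{eq:pointwise_bound} is not sharp for any choice of the potential and of the coefficients \eqref{eq:coefficients}. The condition $\alpha_2>0$ is needed: for $\alpha_2=\alpha_6=0$ and a particular potential, the inverse stereographic projection attains the bound \cite{harland}.

Harland, Leask and Speight \cite[Section 1]{hls} note that numerical studies suggest that the minimal energy per baryon has a limit for large degree, and that this limit is related to periodic crystals. In Theorem~\ref{th:limit} we check that the limit exists and equals the infimum of the energy per baryon over all periodic maps. By the two theorems above it lies strictly above the topological bound.

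Theorem~\ref{th:main} rests on the following formal computation. The matrix $L$ of $du$ in a right invariant frame of $S^3$ satisfies $\curl L=2\cof L$. If equality holds in \eqref{eq:faddeev} and $B(u)\ge 0$, then $L=\cof L$. This means that $L$ takes values in
\begin{equation}\label{eq:K}
K=SO(3)\cup\{0\}
\end{equation}
and that $\curl L=2L$. The last equation gives $\int|\nabla L|^2=4\int|L|^2$. On the other hand, the gradient of a field of rotations is determined pointwise by its curl, and one finds $|\nabla L|^2=2|L|^2$. Hence $L=0$.

Two difficulties arise when one tries to turn this into an estimate. The energy does not control $\nabla L$, and $L$ may switch between the two components of $K$ on sets of arbitrary shape. We deal with both by first projecting $L$ onto $K$ and then cutting off high frequencies. The result is a Lipschitz field with a universal Lipschitz constant. It is close to $L$ because the Fourier transform of $L$ is concentrated near the sphere of radius $2$.

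For a general target there is no invariant frame and we argue by compactness. The relevant compactness theorem for almost isometric maps goes back to Reshetnyak \cite{reshetnyak}. It was extended to manifolds by Kupferman, Maor and Shachar \cite{kms}, who use Lipschitz approximation to localize in the target. We also need a blow-up of the Lipschitz approximations, as in the work of Kr\"omer and M\"uller \cite{kroemer_mueller} on the elastic energy of small balls. These works concern the single well $SO(n)$ on a bounded domain. Estimates for two incompatible wells and Euclidean targets are due to Chaudhuri and M\"uller \cite{chaudhuri_mueller}, see also \cite{delellis_szekelyhidi}.

Section~\ref{se:preliminaries} collects the algebra of the cofactor matrix and the equation for $L$. Theorem~\ref{th:main} and its extension to Lie groups are proved in Section~\ref{se:explicit}. Section~\ref{se:rigidity} contains a rigidity estimate for the set $K$ and curved targets, from which Theorem~\ref{th:dichotomy} follows. The limit of large degree is the subject of Section~\ref{se:limit}.

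\section{Preliminaries}\label{se:preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(X)$, $|A|$ for the Lebesgue measure of a set $A$, and $D_r(x)$ for the open ball in $\R^3$ with centre $x$ and radius $r$, with $D_r=D_r(0)$. For matrices and tensors $|\cdot|$ is the Euclidean norm and $F:H$ is the corresponding scalar product. The operator norm of a matrix is $|\cdot|_{\op}$. Repeated indices are summed from $1$ to $3$, and $\varepsilon_{ijk}$ is the Levi-Civita symbol.

Sobolev maps with values in $N$ are defined by means of an isometric embedding $N\subset\R^s$. We identify $du(x)$ with its matrix in the standard basis of $\R^3$ and a positively oriented orthonormal basis of $T_{u(x)}N$. The quantities $|du|$, $|\cof du|$, $\det du$ and $\dist(du,K)$ do not depend on the choice of this basis, and $|\cof du|^2=\sum_{j<k}|\partial_ju\wedge\partial_ku|^2$.

\medskip

For $F,H\in\R^{3\times3}$ let $(F\times H)_{ai}=\varepsilon_{abc}\varepsilon_{ijk}F_{bj}H_{ck}$. This product is bilinear and symmetric, and
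\begin{equation}\label{eq:cross}
\cof F=\tfrac12F\times F,\qquad \Id\times H=(\tr H)\Id-H^T,\qquad (RF)\times(RH)=R(F\times H)
\end{equation}
for $R\in SO(3)$. We have
\begin{equation}\label{eq:cross_bound}
|F\times H|\le2|F|_{\op}|H| .
\end{equation}
Indeed, $|\Id\times H|^2=|H|^2+(\tr H)^2\le4|H|^2$. By \eqref{eq:cross} this proves \eqref{eq:cross_bound} for $F\in O(3)$, and the unit ball of the operator norm is the convex hull of $O(3)$.

Let
\[
\Phi(F)=F-\cof F .
\]
Then $\Phi=0$ on $K$. Since $F:\cof F=3\det F$,
\begin{equation}\label{eq:square}
|F|^2+|\cof F|^2=|\Phi(F)|^2+6\det F .
\end{equation}

\begin{lemma}\label{le:wells}
For all $F\in\R^{3\times3}$ we have $\dist(F,K)\le2|\Phi(F)|$.
\end{lemma}

\begin{proof}
If $\det F\le0$, then $|F|\le|\Phi(F)|$ by \eqref{eq:square}. Suppose that $\det F>0$. Both sides of the assertion are invariant under multiplication by rotations from the left and from the right, so we may assume that $F=\diag(\sigma_1,\sigma_2,\sigma_3)$ with $\sigma_i>0$. Let $a$ be the mean of the $\sigma_i$ and let $b\ge0$ be given by
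\[
b^2=\sum_i(\sigma_i-a)^2=\frac13\sum_{i<j}(\sigma_i-\sigma_j)^2 .
\]
Then $\sum_{i<j}\sigma_i\sigma_j=3a^2-b^2/2$, and in particular $b^2\le6a^2$. The diagonal entries $\phi_i$ of $\Phi(F)$ have the mean $\mu=a-a^2+b^2/6$. Moreover $\phi_1-\phi_2=(\sigma_1-\sigma_2)(1+\sigma_3)$, and similarly for the other differences. Therefore
\[
|\Phi(F)|^2\ge3\mu^2+b^2,\qquad\text{while}\qquad \dist^2(F,K)\le3\min(a,|1-a|)^2+b^2 .
\]
If $a\le1$, then $\mu\ge a(1-a)\ge\frac12\min(a,1-a)$, and the assertion follows. If $a>1$, then $a-1=(b^2/6-\mu)/a\le b/\sqrt6+|\mu|$. Thus $3(a-1)^2\le b^2+6\mu^2$ and $\dist^2(F,K)\le2|\Phi(F)|^2$.
\end{proof}

We regard $S^3$ as the group of unit quaternions, with imaginary units $\mathbf i_1,\mathbf i_2,\mathbf i_3$, and orient it by the orthonormal frame $y\mapsto(\mathbf i_1y,\mathbf i_2y,\mathbf i_3y)$. The \emph{current} of $u\in W^{1,2}_{\rm loc}(X;S^3)$ is the matrix field $L$ defined by
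\[
\ell_i=(\partial_iu)\,\bar u=L_{ai}\,\mathbf i_a .
\]
It is the matrix of $du$ in this frame. The identity
\[
\partial_j\big((\partial_ku)\bar u\big)-\partial_k\big((\partial_ju)\bar u\big)=\partial_ku\,\partial_j\bar u-\partial_ju\,\partial_k\bar u
\]
holds in the sense of distributions for all quaternion-valued $W^{1,2}_{\rm loc}$ functions, as one sees by mollification. From $u\bar u=1$ we get $\partial_j\bar u=-\bar u\ell_j$, and hence the Maurer--Cartan equation $\partial_j\ell_k-\partial_k\ell_j=\ell_j\ell_k-\ell_k\ell_j$. The commutator of two imaginary quaternions is twice their vector product. With $(\curl L)_{ai}=\varepsilon_{ijk}\partial_jL_{ak}$ the equation thus reads
\begin{equation}\label{eq:mc}
\curl L=2\cof L,\qquad\text{or equivalently}\qquad \Phi(L)=L-\tfrac12\curl L .
\end{equation}
If $E(u)<\infty$, then integration of \eqref{eq:square} gives
\begin{equation}\label{eq:excess}
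E(u)=12\pi^2B(u)+\|\Phi(L)\|^2 .
\end{equation}
Replacing $u(x)$ by $u(-x)$ preserves the energy and changes the sign of $B(u)$. So \eqref{eq:excess} proves Theorem~\ref{th:faddeev}, and Theorem~\ref{th:main} amounts to a lower bound for $\|\Phi(L)\|$.

\section{An explicit lower bound for the excess energy}\label{se:explicit}

We begin with a quantitative form of the computation in the introduction. It involves two matrix fields. One takes values in $K$ but need not be differentiable, and the other is differentiable but need not take values in $K$.

For $G\in K$ let $T_G=D\Phi(G)$, that is,
\[
T_GH=H-G\times H .
\]
We view a tensor $P=(P_{aik})$ as a triple of matrices $P_k=(P_{aik})_{a,i}$ and write $T_GP=(T_GP_k)_k$. The gradient of a matrix field $S$ is the tensor $(\nabla S)_{aik}=\partial_kS_{ai}$.

\begin{lemma}\label{le:linear}
Let $G\in L^2(X;\R^{3\times3})$ take values in $K$ and let $S\in W^{1,2}(X;\R^{3\times3})$. Then
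\begin{equation}\label{eq:linear}
\|G\|\le\|T_G\nabla S\|+2\|\curl S-2G\| .
\end{equation}
\end{lemma}

\begin{proof}
The map $T_0$ is the identity. By \eqref{eq:cross} we have $T_G(GH)=G\,T_{\Id}H$ for $G\in SO(3)$, and
\begin{equation}\label{eq:T}
T_{\Id}H=H+H^T-(\tr H)\Id,\qquad |T_{\Id}H|^2=|H+H^T|^2-(\tr H)^2 .
\end{equation}
In particular $|T_GH|\le2|H|$ for all $G\in K$.

\emph{Step 1: A pointwise inequality.} Let $G\in K$, let $Y$ be a tensor with $Y_{aik}=Y_{aki}$, and put $q_a=Y_{aii}$. We claim that
\begin{equation}\label{eq:pointwise}
2|T_GY|^2\ge|Y|^2-|q|^2 .
\end{equation}
This is clear for $G=0$. For $G\in SO(3)$ we let $G^T$ act on the first index of $Y$, which reduces the claim to $G=\Id$. Then \eqref{eq:T} gives
\begin{equation}\label{eq:TY}
|T_{\Id}Y|^2=2|Y|^2+2Y_{aik}Y_{iak}-Y_{aak}Y_{bbk} .
\end{equation}
Decompose $Y=Y'+Y''$, where
\[
Y''_{aik}=v_a\delta_{ik}+\delta_{ai}w_k+\delta_{ak}w_i
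\]
for some $v,w\in\R^3$ and where $Y'$ is orthogonal to all tensors of this form. Then all traces of $Y'$ vanish. Hence there are no mixed terms in \eqref{eq:pointwise} and \eqref{eq:TY}, and we may treat $Y'$ and $Y''$ separately.

Since
\[
0\le\sum_{a,i,k}(Y'_{aik}+Y'_{ika}+Y'_{kai})^2=3|Y'|^2+6Y'_{aik}Y'_{iak},
\]
formula \eqref{eq:TY} yields $|T_{\Id}Y'|^2\ge|Y'|^2$. For $Y''$ we have $q=3v+2w$ and
\[
(T_{\Id}Y'')_{aik}=(v+w)_a\delta_{ik}+(v+w)_i\delta_{ak}-\delta_{ai}(v+2w)_k .
\]
Thus
\[
|Y''|^2=3|v|^2+4v\cdot w+8|w|^2,\qquad |T_{\Id}Y''|^2=7|v|^2+16v\cdot w+12|w|^2,
\]
and so $2|T_{\Id}Y''|^2-|Y''|^2+|q|^2=20|v+w|^2\ge0$. This proves \eqref{eq:pointwise}.

\emph{Step 2: Integration.} Write $\nabla S=Y+Z$, where $Y$ is symmetric and $Z$ is antisymmetric in the last two indices. Then
\[
Z_{aik}=\tfrac12\varepsilon_{kij}(\curl S)_{aj},\qquad |Z|^2=\tfrac12|\curl S|^2,\qquad q_a=\partial_iS_{ai} .
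\]
By Plancherel's theorem,
\begin{equation}\label{eq:null_lagrangian}
\|Y\|^2-\|Z\|^2=\int_X\partial_kS_{ai}\,\partial_iS_{ak}\,dx=\|q\|^2 .
\end{equation}
Integrating \eqref{eq:pointwise} we therefore get $2\|T_GY\|^2\ge\|Z\|^2$, and hence
\begin{equation}\label{eq:TY_lower}
\|T_GY\|\ge\tfrac12\|\curl S\|\ge\|G\|-\tfrac12\|\curl S-2G\| .
\end{equation}

Now put $Z^0_{aik}=\varepsilon_{kij}G_{aj}$. If $G=0$, then $Z^0=0$. If $G\in SO(3)$, then each matrix $G^TZ^0_k$ is skew-symmetric. In both cases $T_GZ^0=0$. Since $|Z-Z^0|^2=\frac12|\curl S-2G|^2$, it follows that
\begin{equation}\label{eq:TY_upper}
\|T_GY\|=\|T_G\nabla S-T_G(Z-Z^0)\|\le\|T_G\nabla S\|+\sqrt2\,\|\curl S-2G\| .
\end{equation}
As $\frac12+\sqrt2<2$, the estimates \eqref{eq:TY_lower} and \eqref{eq:TY_upper} imply \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $B(u)\ge0$. Let $L$ be the current of $u$ and let
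\[
\kappa=\|\Phi(L)\| .
\]
Choose a measurable field $G$ such that $G(x)$ is a point of $K$ closest to $L(x)$. By Lemma~\ref{le:wells},
\begin{equation}\label{eq:G-L}
\|G-L\|\le2\kappa .
\end{equation}
We apply Lemma~\ref{le:linear} to $G$ and a regularization $S$ of $G$.

\emph{Step 1: Definition of $S$.} We use the convention $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Let $\varphi$ be the real radial function on $\R^3$ with $\int\varphi^2=1$ whose Fourier transform is a positive multiple of the characteristic function of $\{|\xi|<3\}$. Put $\rho=\varphi^2$. The mean of $|\xi|^2$ over this ball is $27/5$, so $\int|\nabla\varphi|^2=27/5$. Since $\rho$ is radial and the mean of $|x_k|$ over the unit sphere is $\frac12$,
\begin{equation}\label{eq:rho}
\int_{\R^3}\rho\,dx=1,\qquad \int_{\R^3}|\partial_k\rho|\,dx=\frac12\int_{\R^3}|\nabla\rho|\,dx=\int_{\R^3}|\varphi||\nabla\varphi|\,dx\le\sqrt{27/5}.
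\end{equation}
Define $\cM f=\frac{27}{14}\,\rho*f$, where functions on a torus are regarded as periodic functions on $\R^3$, and let
\[
S=\cM G .
\]
From $|G|_{\op}\le1$ and \eqref{eq:rho} we obtain the pointwise bounds
\begin{equation}\label{eq:S_bounds}
|S|_{\op}\le2,\qquad |\partial_kS|_{\op}\le2\sqrt{27/5}\quad(k=1,2,3).
\end{equation}

The number $\hat\rho(\xi)$ is the volume of the intersection of two balls of radius $3$ whose centres have distance $|\xi|$, divided by the volume of one ball. Hence $\cM$ multiplies the Fourier transform, or the Fourier coefficients, by $m(|\xi|)$, where
\[
m(r)=\frac{27}{28}\Big(1-\frac r6\Big)^2\Big(2+\frac r6\Big)\quad\text{for }0\le r\le6,\qquad m(r)=0\quad\text{for }r\ge6 .
\]
In particular $S\in W^{1,2}(X;\R^{3\times3})$. We have $m(2)=1$, $0\le m\le\frac{27}{14}<2$ and $|m'|\le\frac{27}{56}<\frac12$. The function $r\,m(r)$ is maximal at $r=3(\sqrt3-1)$. Therefore
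\begin{equation}\label{eq:m}
|m(r)-1|\le\min\Big(1,\Big|1-\frac r2\Big|\Big),\qquad r\,m(r)\le\frac{81}{56}\,(6\sqrt3-9)<2.02 .
\end{equation}

\emph{Step 2: Estimates for $S-G$ and $\curl S-2G$.} The symbol of $\curl$, acting on a row of a matrix, is Hermitian with eigenvalues $0$ and $\pm|\xi|$. So \eqref{eq:mc} implies that
\[
\big|\widehat{\Phi(L)}(\xi)\big|\ge\min\Big(1,\Big|1-\frac{|\xi|}2\Big|\Big)\,|\hat L(\xi)| .
\]
Together with \eqref{eq:m} this gives
\begin{equation}\label{eq:ML-L}
\|(\cM-1)L\|\le\kappa .
\end{equation}
The operator $\cM-1$ has norm at most $1$ on $L^2$, and $S-G=(\cM-1)(G-L)+(\cM-1)L$. Thus \eqref{eq:G-L} and \eqref{eq:ML-L} yield
\begin{equation}\label{eq:S-G}
\|S-G\|\le3\kappa .
\end{equation}
Using \eqref{eq:mc} once more, we write
\[
\curl S-2G=(\curl\cM-2)(G-L)-2\cM\Phi(L)+2(\cM-1)L .
\]
By \eqref{eq:m} the operator $\curl\cM-2$ has norm at most $4.02$. Hence
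\begin{equation}\label{eq:curlS}
\|\curl S-2G\|\le\Big(8.04+\frac{27}7+2\Big)\kappa\le14\kappa .
\end{equation}

\emph{Step 3: Estimate for $T_G\nabla S$.} Since $\Phi(G)=0$,
\[
\Phi(S)=(S-G)-\tfrac12(S+G)\times(S-G).
\]
By \eqref{eq:cross_bound} and \eqref{eq:S_bounds} it follows that $|\Phi(S)|\le4|S-G|$, and so $\|\Phi(S)\|\le12\kappa$. The frequencies of $S$ lie in $\{|\xi|\le6\}$ and $\Phi$ is a polynomial of degree two. Therefore the frequencies of $\Phi(S)$ lie in $\{|\xi|\le12\}$, and
\begin{equation}\label{eq:bernstein}
\|\nabla(\Phi(S))\|\le12\,\|\Phi(S)\|\le144\kappa .
\end{equation}
Next, $\partial_k(\Phi(S))=\partial_kS-S\times\partial_kS$, and hence
\[
T_G\partial_kS=\partial_k(\Phi(S))+\partial_kS\times(S-G).
\]
By \eqref{eq:cross_bound} and \eqref{eq:S_bounds},
\[
\Big(\sum_k|\partial_kS\times(S-G)|^2\Big)^{1/2}\le\sqrt3\cdot4\sqrt{27/5}\;|S-G|=\frac{36}{\sqrt5}\,|S-G| .
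\]
Combining this with \eqref{eq:S-G} and \eqref{eq:bernstein} we obtain
\begin{equation}\label{eq:TS}
\|T_G\nabla S\|\le\Big(144+\frac{108}{\sqrt5}\Big)\kappa\le193\kappa .
\end{equation}

\emph{Step 4: Conclusion.} Lemma~\ref{le:linear}, \eqref{eq:curlS} and \eqref{eq:TS} give $\|G\|\le221\kappa$. Thus $\|L\|\le223\kappa$ by \eqref{eq:G-L}, and $\|\cof L\|=\|L-\Phi(L)\|\le224\kappa$. It follows that
\[
12\pi^2B(u)=2\int_XL:\cof L\,dx\le2\cdot223\cdot224\,\kappa^2=99904\,\kappa^2\le10^5\kappa^2 .
\]
In view of \eqref{eq:excess} this is \eqref{eq:main}.
\end{proof}

The same proof applies to the Skyrme model with values in a compact Lie group, once Lemma~\ref{le:wells} and the inequality \eqref{eq:pointwise} are replaced by qualitative statements. For $c=0$ the following estimate is the usual topological bound of that model.

\begin{theorem}\label{th:groups}
Let $\mathcal G$ be a compact Lie group and let $\langle\cdot,\cdot\rangle$ be an invariant scalar product on its Lie algebra $\mathfrak g$. There is $c>0$ with the following property. For every $X$ and every $u\in W^{1,2}_{\rm loc}(X;\mathcal G)$, the fields $\ell_i=(\partial_iu)u^{-1}$ satisfy
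\[
\int_X\sum_i|\ell_i|^2+\frac14\sum_{j<k}|[\ell_j,\ell_k]|^2\,dx\ \ge\ 3(1+c)\,\Big|\int_X\langle\ell_1,[\ell_2,\ell_3]\rangle\,dx\Big|
\]
whenever the left hand side is finite.
\end{theorem}

\begin{proof}
We realize $\mathcal G$ as a group of unitary matrices and replace $\R^{3\times3}$ by $\mathfrak g^3$. For $F=(F_1,F_2,F_3)\in\mathfrak g^3$ let
\[
f(F)=\tfrac12\langle F_1,[F_2,F_3]\rangle,\qquad(\cof F)_i=\tfrac14\varepsilon_{ijk}[F_j,F_k],
\]
so that $\cof F=\nabla f(F)$. In this proof we put $\Phi(F)=F-\cof F$, $K=\Phi^{-1}(0)$ and $T_G=D\Phi(G)$. The identity \eqref{eq:square} holds with $f$ in place of $\det$, and $L=(\ell_1,\ell_2,\ell_3)$ satisfies \eqref{eq:mc}. We verify two facts.
\begin{enumerate}[(a)]
\item The set $K$ is compact and $\dist(F,K)\le C|\Phi(F)|$ for all $F$.
\item Let $G\in K$. Then $T_G$ annihilates the tensor $Z^0_{ik}=\varepsilon_{kij}G_j$, and $T_G$ is injective on $\mathfrak g$-valued tensors with $Y_{ik}=Y_{ki}$.
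\end{enumerate}
They suffice. Indeed, by compactness they give $|Y|\le C|T_GY|$ for all symmetric $Y$ and all $G\in K$. Since $\|Y\|\ge\|Z\|$ by \eqref{eq:null_lagrangian}, Step 2 of the proof of Lemma~\ref{le:linear} then yields \eqref{eq:linear} up to a constant factor. Apart from this and (a), the proof of Theorem~\ref{th:main} uses only \eqref{eq:mc}, the boundedness of $K$, and the fact that $\Phi$ is a polynomial of degree two. It gives $\|L\|\le C\|\Phi(L)\|$, and the assertion follows as in Step 4.

We first compute the kernel of $T_G$. A point $G\in K$ satisfies $[G_j,G_i]=2\varepsilon_{jil}G_l$, so it makes $\mathfrak g$ a module over $\mathfrak{su}(2)$. The equation $T_GH=0$ is the cocycle condition
\begin{equation}\label{eq:cocycle}
[G_j,H_i]-[G_i,H_j]=2\varepsilon_{jil}H_l .
\end{equation}
By Whitehead's lemma, every $1$-cocycle of a semisimple real Lie algebra with values in a finite-dimensional module is a coboundary \cite[Chapter III]{jacobson}. Thus $T_GH=0$ if and only if $H_i=[G_i,\zeta]$ for some $\zeta\in\mathfrak g$. In other words, the kernel of $T_G$ is the tangent space of the adjoint orbit of $G$.

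This orbit is a compact submanifold contained in $K$. Taylor expansion of $\Phi$ in the normal directions therefore gives the inequality in (a) near the orbit. To finish the proof of (a) it is enough to show that $|\Phi(F)|\ge\frac12|F|$ for large $|F|$. This is clear if $|\cof F|\ge2|F|$. For the remaining $F$ we use \L ojasiewicz's inequality \cite{lojasiewicz}: near any point $F_0$, a real analytic function satisfies $|f-f(F_0)|\le C|\nabla f|^{1+\eta}$ for some $\eta>0$. Our $f$ is homogeneous of degree three, so it vanishes at its critical points. Hence $|f|\le C|\nabla f|^{1+\eta}$ on the unit sphere, for some $\eta>0$. For $|\cof F|\le2|F|$ homogeneity now gives
\[
|f(F)|\le C|\cof F|^{1+\eta}|F|^{1-2\eta}\le C|F|^{2-\eta}.
\]
By \eqref{eq:square} we get $|\Phi(F)|^2\ge|F|^2-C|F|^{2-\eta}$, and (a) follows.

For (b) note that $Z^0_{ik}=\frac12[G_k,G_i]$, so that $T_GZ^0=0$. Suppose that $Y$ is symmetric and $T_GY=0$. Then $Y_{ik}=[G_i,\zeta_k]$ for some $\zeta_k\in\mathfrak g$, and \eqref{eq:cocycle} reads
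\[
[G_j,Y_{ik}]-[G_i,Y_{jk}]=2\varepsilon_{jil}Y_{lk}.
\]
Contraction with $\varepsilon_{jik}$ gives $Y_{kk}=0$. Contraction with $\delta_{jk}$ then gives $[G_k,Y_{ik}]=0$. By the symmetry of $Y$ and the invariance of the scalar product,
\[
|Y|^2=\langle Y_{ik},[G_i,\zeta_k]\rangle=-\langle[G_i,Y_{ik}],\zeta_k\rangle=0 .\qedhere
\]
\end{proof}

\section{Compactness and rigidity for general targets}\label{se:rigidity}

From now on $K$ is again the set \eqref{eq:K}. Theorem~\ref{th:dichotomy} will follow from the next estimate. Its constant does not depend on the lattice $\Lambda$.

\begin{theorem}\label{th:rigidity}
Let $(N,h)$ be a closed, connected, oriented Riemannian $3$-manifold which is not flat. There is $C=C(N,h)$ such that for every $X$ and every $u\in W^{1,2}_{\rm loc}(X;N)$,
\begin{equation}\label{eq:rigidity}
\int_X|du|^2\,dx\le C\int_X\dist^2(du,K)\,dx .
\end{equation}
\end{theorem}

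The proof uses two lemmas. The first is the Lipschitz truncation of Sobolev functions. We state it for balls, where scaling shows that the constant does not depend on the radius.

\begin{lemma}[\cite{fjm}, Prop.\ A.1]\label{le:truncation}
There is $C=C(s)$ such that for every ball $U\subset\R^3$, every $u\in W^{1,2}(U;\R^s)$ and every $t>0$ one can find $v:U\to\R^s$ with
\[
\Lip v\le Ct,\qquad|\{u\ne v\}|\le\frac C{t^2}\int_{\{|\nabla u|>t\}}|\nabla u|^2\,dx .
\]
\end{lemma}

The second lemma treats maps with values in one chart. Its proof is Reshetnyak's argument \cite{reshetnyak}, compare \cite{kms} for Riemannian metrics. The additional point $0\in K$ does no harm, because the two identities on which the argument rests also hold there.

\begin{lemma}\label{le:chart}
Let $h$ be a smooth Riemannian metric on an open set $\Omega\subset\R^3$, viewed as a matrix-valued function, and let $U$ be a ball. Let $w_k:U\to\R^3$ be uniformly Lipschitz maps which converge uniformly to a map $w$ with values in a compact subset of $\Omega$. Let $H_k$ be continuous matrix fields which converge uniformly to $H=h^{1/2}\circ w$. Suppose that $F_k=H_k\nabla w_k$ satisfies $\dist(F_k,K)\to0$ in $L^2(U)$. Then one of the following holds.
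\begin{enumerate}[(i)]
\item The map $w$ is constant and $|F_k|\to0$ in measure.
\item The map $w$ is a smooth local isometry from $U$ to $(\Omega,h)$ and $|F_k|\to\sqrt3$ in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=H\nabla w$. Then $F_k\rightharpoonup F$ in $L^3(U)$. The Jacobian is weakly continuous along uniformly Lipschitz sequences, so $\int_U\det F_k\to\int_U\det F$. The function $P\mapsto|P|^3-3^{3/2}\det P$ is nonnegative and vanishes on $K$, and the $F_k$ are uniformly bounded. Hence
\[
\lim_{k\to\infty}\int_U|F_k|^3\,dx=3^{3/2}\int_U\det F\,dx\le\int_U|F|^3\,dx .
\]
By uniform convexity $F_k\to F$ strongly in $L^3(U)$. In particular $F\in K$ and $\cof F=F$ almost everywhere.

Since $\cof F=(\det H)H^{-1}\cof\nabla w$, the last identity says that
\[
\cof\nabla w=a(w)\nabla w,\qquad\text{where}\quad a=(\det h)^{-1/2}h .
\]
The rows of $\cof\nabla w$ are divergence free, so $\Div(a(w)\nabla w)=0$. Testing this equation with $a(w)^{-1}\zeta$, where $\zeta\in C_c^\infty(U;\R^3)$, we find
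\[
\Delta w=-a(w)^{-1}\,\partial_i\big(a(w)\big)\,\partial_iw .
\]
The right hand side is a smooth function of $w$ and $\nabla w$, and it is bounded. By interior elliptic regularity $\nabla w$ is locally H\"older continuous, and by iteration $w$ is smooth. Thus $F$ is continuous, and either $F=0$ in $U$ or $F\in SO(3)$ in $U$. Together with the strong convergence this gives (i) or (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
For a map $u$ defined on a subset of $\R^3$ let
\[
A_u=\{|du|>\tfrac12\},\qquad\theta_u(x,r)=\frac{|A_u\cap D_r(x)|}{|D_r(x)|} .
\]
We call $r\in(0,1]$ a \emph{critical radius} for $u$ at $x$ if $\theta_u(x,r)=\frac12$, or if $r=1$ and $\theta_u(x,r)\ge\frac12$. We claim that there are $R\ge1$ and $\eta>0$, depending only on $(N,h)$, such that
\begin{equation}\label{eq:claim}
\int_{D_{Rr}(x)}\dist^2(du,K)\,dx'\ge\eta\,r^3
\end{equation}
whenever $u\in W^{1,2}(D_{Rr}(x);N)$ and $r$ is a critical radius for $u$ at $x$.

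Suppose that the claim is false. Then there are maps $u_k\in W^{1,2}(D_{kr_k};N)$ for which $r_k$ is a critical radius at $0$ and
\begin{equation}\label{eq:contradiction}
\int_{D_{kr_k}}\dist^2(du_k,K)\,dx\le\frac{r_k^3}k .
\end{equation}
We may assume that $r_k\to r_\infty\in[0,1]$. Steps 1--3 lead to a contradiction, and Step 4 derives the theorem from the claim.

\emph{Step 1: Lipschitz approximation.} If $|du_k|>2\sqrt3$, then $|du_k|\le2\dist(du_k,K)$. So Lemma~\ref{le:truncation} with $t=2\sqrt3$ provides maps $v_k:D_{kr_k}\to\R^s$ with
\[
\Lip v_k\le C,\qquad|\{v_k\ne u_k\}|\le Cr_k^3/k .
\]
For large $k$, every point of $D_{kr_k}$ lies within distance $Cr_kk^{-1/3}$ of a point at which $v_k=u_k\in N$. Hence $\dist(v_k,N)\to0$ uniformly. We compose $v_k$ with the nearest point projection onto $N$, which is smooth near $N$. This gives maps $w_k:D_{kr_k}\to N$ with
\[
\Lip w_k\le C,\qquad|\{w_k\ne u_k\}|\le Cr_k^3/k .
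\]
Since $dw_k=du_k$ almost everywhere on $\{w_k=u_k\}$, it follows from \eqref{eq:contradiction} that
\begin{equation}\label{eq:wk}
r_k^{-3}\int_{D_{kr_k}}\dist^2(dw_k,K)\,dx\to0,\qquad\theta_{w_k}(0,r_k)-\theta_{u_k}(0,r_k)\to0 .
\end{equation}

\emph{Step 2: The case $r_\infty>0$.} The balls $D_{kr_k}$ exhaust $\R^3$. By the Arzel\`a--Ascoli theorem a subsequence of $w_k$ converges locally uniformly to a Lipschitz map $w:\R^3\to N$. Every point of $\R^3$ is the centre of a ball which is mapped into a compact part of one oriented chart by $w$, and by $w_k$ for all large $k$. On this ball Lemma~\ref{le:chart} applies with $H_k=h^{1/2}\circ w_k$. Thus $w$ is smooth and $|dw|$ is locally equal to $0$ or to $\sqrt3$. Since $\R^3$ is connected, the same alternative of the lemma holds on all these balls.

Alternative (i) would give $\theta_{w_k}(0,r_k)\to0$. This is excluded by \eqref{eq:wk}, because $\theta_{u_k}(0,r_k)\ge\frac12$. So $w$ is a local isometry from the complete manifold $\R^3$ to the connected manifold $N$. Such a map is a covering and in particular surjective. Hence $N$ is flat, contrary to our assumption.

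\emph{Step 3: The case $r_\infty=0$.} Now $r_k<1$ and hence $\theta_{u_k}(0,r_k)=\frac12$ for large $k$. Along a subsequence $w_k(0)$ converges. By the Lipschitz bound, the sets $w_k(D_{r_k})$ then lie in one oriented chart for large $k$. We work in this chart and write $y_k=w_k(0)$ and $y=\lim y_k$. For $x\in D_1$ put
\[
\bar w_k(x)=\frac{w_k(r_kx)-y_k}{r_k},\qquad H_k(x)=h^{1/2}\big(w_k(r_kx)\big).
\]
The maps $\bar w_k$ are uniformly Lipschitz and vanish at $0$, so a subsequence converges uniformly. The fields $H_k$ converge uniformly to the constant matrix $h^{1/2}(y)$. Moreover $H_k(x)\nabla\bar w_k(x)$ is the matrix of $dw_k(r_kx)$ in a positively oriented orthonormal basis. By \eqref{eq:wk} we can apply Lemma~\ref{le:chart} with the constant metric $h(y)$ on $\Omega=\R^3$. It shows that $\theta_{w_k}(0,r_k)$ tends to $0$ or to $1$. But by \eqref{eq:wk} the limit is $\frac12$. This contradiction completes the proof of \eqref{eq:claim}.

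\emph{Step 4: A covering argument.} Let $u\in W^{1,2}_{\rm loc}(X;N)$. If $X$ is a torus, we regard $u$ as a periodic map on $\R^3$. Let $x$ be a point of density one of $A_u$. The function $r\mapsto\theta_u(x,r)$ is continuous and tends to $1$ as $r\to0$. Hence there is a critical radius $r(x)$ at $x$.

Fix $t>0$ and consider the balls $D_{Rr(x)}(x)$, where $x$ runs through the points of density one in $D_t$. By Vitali's covering lemma there is a countable disjoint subfamily, with centres $x_j$, such that the balls $D_{5Rr(x_j)}(x_j)$ cover all these points. Thus \eqref{eq:claim} gives
\[
|A_u\cap D_t|\le C\sum_jr(x_j)^3\le C\int_{D_{t+R}}\dist^2(du,K)\,dx,
\]
where $C$ depends only on $R$ and $\eta$. Outside $A_u$ we have $|du|=\dist(du,K)$, and everywhere we have $|du|^2\le6+2\dist^2(du,K)$. Therefore
\[
\int_{D_t}|du|^2\,dx\le C\int_{D_{t+R}}\dist^2(du,K)\,dx .
\]
If $X=\R^3$, we let $t\to\infty$. If $X$ is a torus, we first divide by $|D_t|$ and use that the means of a periodic function over large balls converge to its mean over $X$. In both cases we obtain \eqref{eq:rigidity}.
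\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Let $W(y,F)=e(y,F)-\beta(y)\det F$.

(i) By Bieberbach's theorem, a closed flat manifold has a finite Riemannian covering by a flat torus. Let $u:X\to(N,\tilde h)$ be such a covering. After composing with $x\mapsto-x$ if necessary, $u$ preserves orientation and thus has positive degree. With respect to $h$ we have $du\in\lambda(u)SO(3)$, and so $W(u,du)=0$.

(ii) We first show that
\begin{equation}\label{eq:W}
W(y,F)\ge\frac{\alpha_2}5\dist^2\big(F,\lambda(y)K\big).
\end{equation}
If $\det F\le0$, then $W(y,F)\ge\alpha_2|F|^2$. Suppose that $\gamma=(\det F)^{1/3}>0$, let $\sigma_i$ be the singular values of $F$, and write $\lambda=\lambda(y)$. By the inequality of arithmetic and geometric means, $|\cof F|^2\ge3\gamma^4$ and $\sum\sigma_i\ge3\gamma$. Hence
\[
W(y,F)\ge\alpha_2\big(|F|^2-3\gamma^2\big)+\gamma^3\big(p_y(\gamma)-p_y(\lambda)\big),\qquad|F|^2-3\gamma^2\ge\sum_i(\sigma_i-\gamma)^2 .
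\]
All terms in \eqref{eq:p} are convex and $p_y'(\lambda)=0$. Comparing each term with its tangent line at $\lambda$ and keeping only the first, we get
\[
p_y(\gamma)-p_y(\lambda)\ge3\alpha_2\Big(\frac1\gamma-\frac1\lambda+\frac{\gamma-\lambda}{\lambda^2}\Big)=3\alpha_2\,\frac{(\gamma-\lambda)^2}{\gamma\lambda^2}.
\]
Put $b=(\sum_i(\sigma_i-\gamma)^2)^{1/2}$ and $\mu=\min(\gamma,|\gamma-\lambda|)$. Since $\max(\gamma,|\gamma-\lambda|)\ge\lambda/2$, we arrive at $W(y,F)\ge\alpha_2(b^2+\frac34\mu^2)$. On the other hand,
\[
\dist^2(F,\lambda K)\le(b+\sqrt3\,\mu)^2\le5\big(b^2+\tfrac34\mu^2\big).
\]
This proves \eqref{eq:W}.

When $h$ is replaced by $\tilde h$, the matrix of $du$ is divided by $\lambda(u)$. The function $\lambda$ is bounded above and below by positive constants. So Theorem~\ref{th:rigidity} for $(N,\tilde h)$ and \eqref{eq:W} imply
\begin{equation}\label{eq:du_W}
\int_X|du|^2\,dx\le C\int_XW(u,du)\,dx .
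\end{equation}

We have $3|\det F|\le|F||\cof F|$ and $|\det F|\le|F|^{3/2}|\det F|^{1/2}$. Apply Young's inequality to the first estimate if $\alpha_4>0$, and to the second if $\alpha_6>0$. In either case $\beta(y)\det F\le\frac12e(y,F)+C|F|^2$, that is,
\[
e(y,F)\le2W(y,F)+2C|F|^2 .
\]
Let $\tau=\int_X\beta(u)\det du\,dx$. Replacing $u(x)$ by $u(-x)$, we may assume that $\tau\ge0$. The last inequality and \eqref{eq:du_W} give
\[
\tau\le\cE(u)\le C'\int_XW(u,du)\,dx=C'\big(\cE(u)-\tau\big),
\]
where $C'$ does not depend on $X$ or $u$. This is the assertion, with $c=1/C'$.
\end{proof}

\section{Convergence of the energy per baryon}\label{se:limit}

Let $N=S^3$, assume \eqref{eq:coefficients}, and suppose that $V$ vanishes at the point $1\in S^3$. For an integer $B\ge1$ let $\cE_B$ be the infimum of $\cE(u)$ over all Lipschitz maps $u:\R^3\to S^3$ of degree $B$ which are equal to $1$ outside a compact set. Let $\cE_{\rm per}$ be the infimum of $\cE(u)/\deg u$ over all lattices $\Lambda$ and all Lipschitz maps $u:\R^3/\Lambda\to S^3$ of positive degree.

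\begin{theorem}\label{th:limit}
We have
\begin{equation}\label{eq:limit}
\lim_{B\to\infty}\frac{\cE_B}B=\inf_{B\ge1}\frac{\cE_B}B=\cE_{\rm per}>\int_{S^3}\beta\,d\Vol .
\end{equation}
For the energy \eqref{eq:energy} the limit is at least $(1+10^{-5})\,12\pi^2$.
\end{theorem}

\begin{proof}
Placing two configurations far apart shows that $\cE_{B+B'}\le\cE_B+\cE_{B'}$. The first equality in \eqref{eq:limit} therefore follows from Fekete's lemma. A map which equals $1$ outside a compact set can be regarded as a map on a large torus, with the same energy and the same degree. Hence $\cE_{\rm per}\le\cE_B/B$ for every $B$.

For the reverse inequality let $u$ be a $\Lambda$-periodic Lipschitz map of degree $b>0$. Let $P$ be the closed parallelepiped spanned by a basis of $\Lambda$, and let $P_k=kP$ for integers $k\ge1$. By periodicity $u(\partial P_k)\subset u(\partial P)$. The set $u(\partial P)$ is compact and has measure zero in $S^3$, so it omits some point $z\ne1$. Let $\psi:S^3\setminus\{z\}\to\R^3$ be a diffeomorphism with $\psi(1)=0$, and let $\pi_k$ be the nearest point projection onto the convex set $P_k$. Define $u_k=u$ in $P_k$ and
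\[
u_k(x)=\psi^{-1}\Big(\max\big(1-\dist(x,P_k),0\big)\,\psi\big(u(\pi_kx)\big)\Big)\qquad\text{for }x\notin P_k .
\]
The Lipschitz constants of the maps $u_k$ are bounded independently of $k$. We have $u_k(x)=1$ if $\dist(x,P_k)\ge1$, and the layer $\{0<\dist(\cdot,P_k)<1\}$ has volume $\mathcal O(k^2)$. Thus
\[
\cE(u_k)=k^3\cE(u)+\mathcal O(k^2),\qquad\deg u_k=k^3b+\mathcal O(k^2).
\]
Letting $k\to\infty$ we get $\inf_B\cE_B/B\le\cE(u)/b$. This proves the second equality in \eqref{eq:limit}.

A closed flat manifold has infinite fundamental group, so the metric $\tilde h$ on $S^3$ is not flat. By Theorem~\ref{th:dichotomy}~(ii) we have $\cE_{\rm per}\ge(1+c)\int_{S^3}\beta\,d\Vol$, which gives the strict inequality. The last assertion follows in the same way from Theorem~\ref{th:main}.
\end{proof}

\end{document}
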